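\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wA}{\widehat{\A}}
\newcommand{\wB}{\widehat{\B}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convex sets and higher homotopy groups]
{Convex sets and the higher homotopy groups of hypersolvable arrangements}
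\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Papadima and Suciu on the
first non-vanishing higher homotopy group of a hypersolvable arrangement
complement, including the module presentation and the formula for the
coinvariants. The minimal cell structures come from an induction on
dimension involving convex sets, with no appeal to Morse theory or to the
Hamm--L\^e theorem. The Eilenberg--MacLane space is read off from the
three-term relations among the defining forms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background}
Let $\A$ be a finite set of complex hyperplanes, with complement $X(\A)$.
Hattori \cite{Ha} found that, for hyperplanes in general position, $X(\A)$
is homotopy equivalent to a skeleton of a torus. This determines its first
non-vanishing higher homotopy group. Papadima and Suciu \cite{PS} extended
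the computation to the hypersolvable arrangements of Jambu and Papadima
\cite{JP1}, whose definition is recalled in \S\ref{subsec:hyper}.

Their proof ends with a short calculation in a chain complex. The work
lies in two results that precede it. One is the deformation of $\A$ into a
supersolvable arrangement \cite{JP1, JP2}. The other is the construction,
by Dimca and Papadima \cite{DP}, of compatible minimal cell structures on
the two complements, which rests on Morse theory and on the Lefschetz
theorems of Hamm and L\^e \cite{HL, Hm}. In this paper we replace both by
direct arguments.

\subsection{Results}
A connected CW-complex of finite type is \emph{minimal} if its cellular
boundary maps vanish. For such a complex $X$, with fundamental group $\pi$,
the cellular chains of the universal cover are
$C_q(\wX)=H_q(X)\otimes\Z\pi$. As in \cite{PS}, the \emph{order of
$\pi_1$-connectivity} of a space is defined, using rational Betti numbers,
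by
\[
p(X)=\sup\{q\mid b_r(X)=b_r(K(\pi_1(X),1))\text{ for all } r\le q\}.
\]
We prove the following result, which is Theorems 1.4 and 4.12 of the
corrected version of \cite{PS}.

\begin{theorem}[Papadima--Suciu]
\label{thm:main}
Let $\A$ be hypersolvable, with exponents $d_1,\dots,d_\ell$. Write
$\pi=\pi_1(X(\A))$ and $p=p(X(\A))$. Let $P_\A(T)$ be the Poincar\'e
polynomial of $X(\A)$, and put $\overline P_\A(T)=\prod_i(1+d_iT)$.
\begin{enumerate}
\item \label{m1}
The following are equivalent: $X(\A)$ is aspherical; $\A$ is
supersolvable; $p=\infty$.
\item \label{m2}
Suppose $p<\infty$. Then $p\ge2$, and $\pi_q(X(\A))=0$ for $1<q<p$.
There are finite minimal complexes $X\simeq X(\A)$ and $Y\simeq K(\pi,1)$
with the same $p$-skeleton, and a cellular classifying map
$j\colon X\to Y$ which is the identity on that skeleton. The sequence of
$\Z\pi$-modules
\begin{equation}
\label{eq:pres}
(H_{p+2}(Y)\oplus H_{p+1}(X))\otimes\Z\pi
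\xrightarrow{\partial_{p+2}+\tilde j_{p+1}}
H_{p+1}(Y)\otimes\Z\pi\to\pi_p(X)\to0
\end{equation}
is exact. Here $\partial_*$ is the boundary map of $C_*(\wY)$, and
$\tilde j$ is the lift of $j$.
\item \label{m3}
Suppose $p<\infty$. Then the lowest term of $\overline P_\A(T)-P_\A(T)$
is $cT^{p+1}$ with $c>0$, and the group of coinvariants $\pi_p(X)_\pi$ is
isomorphic to $\Z^c$. In particular, $\pi_p(X)\ne0$, and both $p$ and $c$
depend only on the intersection lattice.
\end{enumerate}
\end{theorem}

In \cite{PS}, $\overline P_\A$ is defined through the quadratic
Orlik--Solomon algebra. Remark~\ref{rem:quadratic} checks that the two
definitions agree.

\subsection{Method}
The main step is Theorem~\ref{thm:convex}. It says that an arrangement
complement $M\subset\C^n$ is obtained from $M\cap C$ by attaching
$n$-cells, whenever $C$ is an open convex set meeting every flat of
positive dimension. Stated for all such $C$, this can be proved by
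induction. Enlarging $C$ past one vertex at a time reduces it to the case
of a central arrangement and a half-space. That case follows from the
statement in dimension $n-1$, applied to the decone with one hyperplane
added. This is done in \S\ref{sec:convex}.

In \S\ref{sec:hyper}, we keep the three-term linear relations among the
forms of $\A$ and discard the others. The resulting arrangement $\wA$ has
aspherical complement. A single affine subspace of dimension $p$ is generic
for both $\A$ and $\wA$, and it supplies the common skeleton. Earlier work
is compared with ours in \S\ref{subsec:compare}.

\section{Convex sets and minimal cell decompositions}
\label{sec:convex}

\subsection{Preliminaries}
\label{subsec:prelim}
In this section, $\A$ is any finite set of affine hyperplanes in a complex
affine space $V$ of dimension $n$, and $M$ is its complement. A
\emph{flat} is a non-empty intersection of members of $\A$, the space $V$
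included. A \emph{vertex} is a flat of dimension $0$. For $S\subset V$, we
write $M_S=M\cap S$.

Apart from standard algebraic topology, we use one classical result
(see \cite{Br}, or \cite[\S5.4]{OT}).

\begin{thm}[Brieskorn]
The ring $H^*(M;\Z)$ is torsion-free. Passage to de Rham classes
identifies it with the ring of differential forms generated over $\Z$ by
the forms $\frac{1}{2\pi i}\,d\log\alpha$, where $\alpha$ runs over
equations of the hyperplanes.
\end{thm}

In particular, $H^*(M;\Z)\to H^*(M_W;\Z)$ is onto for every affine
subspace $W$ meeting $M$. To interpret our final formula, we also use the
fact that the Betti numbers of $M$ depend only on the poset of flats
\cite[\S5.4]{OT}.

Call a map $A\to B$ an \emph{$n$-attachment} if it extends to a homotopy
equivalence $A\cup e^n\cup\dots\cup e^n\to B$, with finitely many cells,
possibly none. This property is unchanged when the source and target are
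replaced by homotopy equivalent spaces. We need three standard rules.
In the last two, $A$ and $B$ are open subsets of a manifold, and
$R=\{s\in\C\mid\re s>0\}$.
\begin{enumerate}
\item[(a)] A composite of $n$-attachments is an $n$-attachment.
\item[(b)] If $A\cap B\hookrightarrow B$ is an $n$-attachment, or a
homotopy equivalence, then so is $A\hookrightarrow A\cup B$.
\item[(c)] If $A\hookrightarrow B$ is an $(n-1)$-attachment, then
$(B\times R)\cup(A\times\C^*)\hookrightarrow B\times\C^*$ is an
$n$-attachment.
\end{enumerate}
Rule (a) holds because a map from $S^{n-1}$ can be pushed off the
$n$-cells. Rule (b) holds because a union of two open sets is their
homotopy pushout over the intersection. For the same reason, in (c) we may
replace $(B,A)$ by a CW-pair and $(\C^*,R)$ by $(S^1,\mathrm{pt})$, and then
take the product cell structure.

\subsection{Two flows}
Let $O\subset V$ be open. For each flat $F$ meeting $O$, remove from $O$
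the hyperplanes that do not contain $F$. The resulting open sets cover $O$,
since a point lies in the set belonging to the smallest flat through it.
A smooth partition of unity $\{\rho_F\}$ subordinate to this cover satisfies
\begin{equation}
\label{eq:rho}
x\in H\in\A\ \text{ and }\ \rho_F(x)\ne0
\quad\Longrightarrow\quad F\subset H.
\end{equation}
We use it to build vector fields tangent to all the hyperplanes. By
uniqueness of trajectories, the flow of such a field preserves $M$.

\begin{lemma}
\label{lem:same}
If the open convex sets $C\subset C'$ meet the same flats, then
$M_C\hookrightarrow M_{C'}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Take $O=C'$. Choose a point $c_F\in F\cap C$ for each flat meeting $C'$,
and let $Q\subset C$ be the convex hull of these points. Put
$c(x)=\sum\rho_F(x)c_F\in Q$. By \eqref{eq:rho}, the field $c(x)-x$ is
tangent to the hyperplanes. For $t\ge0$, its trajectories satisfy
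\[
x(t)=e^{-t}x(0)+\int_0^te^{s-t}c(x(s))\,ds\ \in\ e^{-t}x(0)+(1-e^{-t})Q .
\]
As $Q$ is compact, the flow exists for all $t\ge0$, maps $C$ into itself,
and eventually carries any compact subset of $C'$ into $C$. So every map
$(D^q,S^{q-1})\to(M_{C'},M_C)$, $q\ge0$, deforms through maps of pairs into
$M_C$. Whitehead's theorem applies.
\end{proof}

Call an affine function $\lambda\colon V\to\C$ \emph{generic} if it is
non-constant on every flat of positive dimension and non-zero at every
vertex.

\begin{lemma}
\label{lem:tube}
Let $n\ge1$, let $\lambda$ be generic, and let $D$ be an open disk
centered at $0$ such that $\lambda^{-1}(D)$ contains no vertex. Then
$M_{\lambda^{-1}(D)}\cong M_{\lambda^{-1}(0)}\times D$, with $\lambda$
corresponding to the projection onto $D$.
\end{lemma}

\begin{proof}
Take $O=\lambda^{-1}(D)$. For each flat $F$ meeting $O$, choose a vector
$w_F$ parallel to $F$ with $d\lambda(w_F)=1$, and put $w=\sum\rho_Fw_F$.
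For $z\in D$, the field $zw$ is bounded and tangent to the hyperplanes,
and $\lambda$ changes at the constant rate $z$ along it. Its time-one flow
is therefore a diffeomorphism
$M_{\lambda^{-1}(0)}\to M_{\lambda^{-1}(z)}$, depending smoothly on $z$.
\end{proof}

\subsection{Attaching the top cells}
We can now carry out the induction described in the Introduction.

\begin{theorem}
\label{thm:convex}
Let $n\ge1$, and let $C\subset V$ be an open convex set which meets every
flat of positive dimension. Then $M_C\hookrightarrow M$ is an
$n$-attachment.
\end{theorem}

\begin{proof}
If $n\ge2$, we assume the theorem for all arrangements in dimension $n-1$.

\emph{Step 1.} Suppose that the hyperplanes intersect exactly in the
origin, and that $C=\{\re\lambda>0\}$ for a linear form $\lambda$. By
hypothesis, $\lambda$ does not vanish identically on any flat of positive
dimension. If $n=1$, the map is $R\hookrightarrow\C^*$, a $1$-attachment.
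So let $n\ge2$.

Let $\alpha$ be a linear form defining one of the hyperplanes. The decone
$P=M\cap\{\alpha=1\}$ is the complement of an arrangement in dimension
$n-1$, and $\lambda$ is generic for this arrangement. Indeed, each of its
vertices spans a one-dimensional flat of $\A$, and each of its other flats
$F\cap\{\alpha=1\}$ is a translate of the positive-dimensional flat
$F\cap\ker\alpha$. Choose $D$ as in Lemma~\ref{lem:tube}, and put
\[
P_0=P\cap\lambda^{-1}(0),\quad T=P\cap\lambda^{-1}(D)\cong P_0\times D,
\quad P^*=P\setminus P_0,\quad T^*=T\setminus P_0 .
\]
Now $P^*$ is again an arrangement complement in dimension $n-1$, with the
additional hyperplane $\{\lambda=0\}$. All its flats of positive dimension
meet the convex set $\lambda^{-1}(D)$. By induction,
\begin{equation}
\label{eq:ind}
T^*\hookrightarrow P^*\ \text{ is an $(n-1)$-attachment.}
\end{equation}

The space $M$ is covered by the two open sets
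\begin{align*}
M^*&=\{x\in M\mid\lambda(x)\ne0\}\cong P^*\times\C^*,
& x&\mapsto(x/\alpha(x),\,\lambda(x)),\\
N&=\{x\in M\mid x/\alpha(x)\in T\}\cong T\times\C^*,
& x&\mapsto(x/\alpha(x),\,\alpha(x)).
\end{align*}
In the first chart, $M_C=P^*\times R$ and $N\cap M^*=T^*\times\C^*$. The
inclusion $M_C\cap N\hookrightarrow N$, written from the first chart to
the second, is
\[
P_0\times(D\setminus0)\times R\to P_0\times D\times\C^*,
\qquad(y,z,s)\mapsto(y,z,s/z).
\]
This is a homotopy equivalence. By rule (b), so is
$M_C\hookrightarrow M_C\cup N$. Next,
\[
(M_C\cup N)\cap M^*=(P^*\times R)\cup(T^*\times\C^*).
\]
By \eqref{eq:ind} and rule (c), the inclusion of this set in $M^*$ is an
$n$-attachment. By rule (b), so is $M_C\cup N\hookrightarrow M$. This
completes Step 1.

\emph{Step 2.} In general, we use a second induction, on the number of
vertices outside $C$. If there are none, apply Lemma~\ref{lem:same} to
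$C\subset V$.

Otherwise, choose a compact convex set $Q\subset C$ which meets every flat
that $C$ meets. Among the vertices outside $C$, take one nearest to $Q$ as
the origin. Let $Q'$ be the convex hull of $Q\cup\{0\}$. Every point of
$Q'\setminus\{0\}$ is strictly nearer to $Q$ than $0$ is, so $0$ is the only
vertex in $Q'\setminus C$. Choose a linear form $\lambda$ with
$\re\lambda>0$ on $Q$, and hence on $Q'\setminus\{0\}$.

Let $C_0$ and $C'$ be the open $\epsilon$-neighborhoods of $Q$ and $Q'$.
Then $C'$ is the union of the open convex sets
\[
C_+=C'\cap\{\re\lambda>0\},\qquad B=C'\cap\{\re\lambda<\epsilon\}.
\]
The cap $B$ shrinks to the origin as $\epsilon\to0$. So, for small
$\epsilon$, it meets only hyperplanes through $0$. For small $\epsilon$ we
also have $C_0\subset C\cap C_+$, and $0$ is the only vertex in
$C'\setminus C$.

The sets $C_0$, $C$ and $C_+$ now meet the same flats, so
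$M_C\hookleftarrow M_{C_0}\hookrightarrow M_{C_+}$ are homotopy
equivalences, by Lemma~\ref{lem:same}. Fewer vertices lie outside $C'$
than outside $C$, so $M_{C'}\hookrightarrow M$ is an $n$-attachment. By
rule (a), it remains to treat $M_{C_+}\hookrightarrow M_{C'}$. By rule (b),
it suffices to treat $M_{C_+\cap B}\hookrightarrow M_B$.

Let $M^0$ be the complement of the hyperplanes through $0$, so that
$M_B=M^0_B$. A flat of positive dimension through $0$ contains a point
$q\in Q$, and $tq\in C_+\cap B$ for small $t>0$. Applied to this
subarrangement, Lemma~\ref{lem:same} therefore shows that
\[
M_{C_+\cap B}\hookrightarrow M^0\cap\{\re\lambda>0\}
\quad\text{and}\quad M_B\hookrightarrow M^0
\]
are homotopy equivalences. Step 1 finishes the proof.
\end{proof}

\subsection{Minimal cell decompositions}
Call a $k$-dimensional affine subspace $W\subset V$ \emph{generic} if it
meets every flat of codimension at most $k$, does so transversally, and
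misses all other flats. A general subspace of dimension $k$ has these
properties.

\begin{corollary}
\label{cor:minimal}
Let $W$ be generic of dimension $k$, and let $K\to M_W$ be a homotopy
equivalence from a minimal complex of dimension at most $k$. Then it
extends to a homotopy equivalence $K'\to M$, where $K'$ is a minimal
complex of dimension at most $n$ with $k$-skeleton $K$. In particular,
taking $W$ to be a point of $M$, we see that $M$ has a minimal model of
dimension at most $n$.
\end{corollary}

\begin{proof}
We use induction on $n-k$, the case $n=k$ being trivial. Let $k<n$. Then
$W$ contains no vertex. Moreover, the direction space of $W$ does not
contain that of any flat $F$ of positive dimension. If $\codim F\le k$,
this follows from transversality. If $\codim F>k$, then $F$ lies in a flat
of codimension $k$, whose direction is complementary to that of $W$.

Hence a general affine function $\lambda$ vanishing on $W$ is generic. Put
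$L=\lambda^{-1}(0)$. The flats of the arrangement induced in $L$ are the
sets $F\cap L$ with $\dim F>0$, and $\codim_L(F\cap L)=\codim_VF$. So $W$
is generic in $L$, and by induction $K$ extends to a minimal model $K''$
of $M_L$, of dimension at most $n-1$.

By Lemma~\ref{lem:tube}, and Theorem~\ref{thm:convex} with
$C=\lambda^{-1}(D)$, the inclusion $M_L\hookrightarrow M$ is an
$n$-attachment. So we obtain a model $K'$ of $M$ by attaching $n$-cells to
$K''$. By Brieskorn's theorem, $H^{n-1}(K')\to H^{n-1}(K'')$ is onto. This
says that every cellular $(n-1)$-cochain of $K'$ is a cocycle. Thus $K'$ is
minimal.
\end{proof}

\subsection{Homotopy groups}
The next calculation is the one in \cite[\S2]{PS}. We include it to keep
the proof complete.

\begin{prop}
\label{prop:pres}
Let $X$ and $Y$ be minimal complexes with the same $k$-skeleton $K$, where
$k\ge2$ and $Y$ is aspherical. Let $j\colon X\to Y$ be a cellular
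extension of the identity of $K$. Then $j$ is an isomorphism on
$\pi=\pi_1(X)$, and $\pi_q(X)=0$ for $1<q<k$. The sequence \eqref{eq:pres}
is exact with $k$ in place of $p$, and
\[
\pi_k(X)_\pi\cong\coker\bigl(j_*\colon H_{k+1}(X)\to H_{k+1}(Y)\bigr).
\]
\end{prop}

\begin{proof}
For $q<k$ we have $\pi_q(X)=\pi_q(K)=\pi_q(Y)$. By the Hurewicz theorem,
$\pi_k(X)=H_k(\wX)$. This is the quotient of the module $Z$ of $k$-cycles of
$\widetilde K$ by the image of the boundary map
$C_{k+1}(\wX)\to Z$, which equals $\partial_{k+1}\tilde j_{k+1}$. Since
$\wY$ is contractible, $\partial_{k+1}$ identifies
$C_{k+1}(\wY)/\im\partial_{k+2}$ with $Z$. Therefore
\[
\pi_k(X)\cong C_{k+1}(\wY)/(\im\partial_{k+2}+\im\tilde j_{k+1}).
\]
On tensoring with $\Z$ over $\Z\pi$, the map $\partial_{k+2}$ becomes zero
and $\tilde j_{k+1}$ becomes $j_*$.
\end{proof}

\begin{remark}
This also gives the abstract statement \cite[Theorem 1.3]{PS}, in which
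$k=p(X)$ and both cohomology rings are generated in degree one. There the
injection $H^2(\pi;\Q)\to H^2(X;\Q)$ is onto, so $k\ge2$. If $k=\infty$,
then $X=Y$ is aspherical. If $k<\infty$, then $b_{k+1}(X)<b_{k+1}(Y)$
because $j^*$ is onto, and so $\pi_k(X)\neq0$.
\end{remark}

\section{Homotopy groups of hypersolvable arrangements}
\label{sec:hyper}

\subsection{Hypersolvable arrangements}
\label{subsec:hyper}
From now on, $\A$ is a central arrangement in a vector space $U$, regarded
as a set of non-zero, pairwise non-proportional linear forms. Dividing $U$
by their common kernel changes neither the lattice nor the homotopy type
of $X(\A)$. So we assume that $\dim U=\rank\A$.

Let $\emptyset\ne\B\subsetneq\A$. Following \cite{JP1}, the extension
$(\A,\B)$ is \emph{solvable} if:
\begin{enumerate}
\item[(I)] No form of $\A\setminus\B$ lies in the span of two forms of $\B$.
\item[(II)] The span of any two distinct forms $a,b\in\A\setminus\B$
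contains a form $f(a,b)\in\B$. By (I), it contains only one.
\item[(III)] For distinct $a,b,c\in\A\setminus\B$, the span of $f(a,b)$,
$f(a,c)$, $f(b,c)$ has dimension at most $2$.
\end{enumerate}
One calls $\A$ \emph{hypersolvable} if there is a chain of solvable
extensions $\A_1\subset\dots\subset\A_\ell=\A$ with $|\A_1|=1$. Its
\emph{exponents} are $d_1=1$ and $d_i=|\A_i\setminus\A_{i-1}|$. By (II),
each step raises the rank by at most one. As in \cite[Definition 4.6]{PS},
$\A$ is \emph{supersolvable} if some such chain raises the rank at every
step, that is, has length $\ell=\rank\A$.

\subsection{Three-term relations}
Call a linear relation $\sum_{a\in\A}c_aa=0$ \emph{short} if at most three
of its coefficients are non-zero. Set
\[
V(\A)=\Bigl\{y\in\C^{\A}\Bigm|\sum c_ay_a=0
\text{ for every short relation }\sum c_aa=0\Bigr\}.
\]
We embed $U$ in $V(\A)$ by $x\mapsto(a(x))_{a\in\A}$. The coordinate $y_a$
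restricts to $a$ on $U$. So the coordinates define an arrangement $\wA$ of
$|\A|$ distinct hyperplanes in $V(\A)$, and $X(\A)=X(\wA)\cap U$. This
arrangement is known as the \emph{formalization} of $\A$; see
\cite{Yu, Fa}. Rescaling the forms changes it only by a diagonal
isomorphism.

\begin{prop}
\label{prop:tower}
Let $\A_1\subset\dots\subset\A_\ell=\A$ be a chain as above. Then
$\dim V(\A)=\ell$, and $X(\wA)$ is aspherical, with Poincar\'e polynomial
$\prod_i(1+d_iT)$.
\end{prop}

\begin{proof}
For $\ell=1$ we have $X(\wA)=\C^*$. For $\ell>1$, put $\B=\A_{\ell-1}$,
$\A\setminus\B=\{a_1,\dots,a_d\}$ and $f_{st}=f(a_s,a_t)$. For $s>1$, the
relation among $a_1$, $a_s$, $f_{1s}$ has three non-zero coefficients. So we
may rescale $a_s$ to make $a_s-a_1$ a multiple of $f_{1s}$. We claim that
\begin{equation}
\label{eq:diff}
a_s-a_t=c_{st}f_{st}\quad\text{with $c_{st}\in\C^*$, for all $s\ne t$.}
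\end{equation}
Let $s,t>1$. The span $E$ of $f_{1s}$ and $f_{1t}$ contains $a_s-a_t\neq 0$.
It also contains $f_{st}$: by (III) if $\dim E=2$, and by the uniqueness in
(II) if $\dim E=1$. By (I), $a_s\notin E$, so $E$ meets the span of $a_s$
and $a_t$ in dimension at most one. This proves \eqref{eq:diff}.

Define linear functions on $V(\B)$ by $\beta_{st}=c_{st}y_{f_{st}}$ and
$\beta_{ss}=0$. By \eqref{eq:diff}, the identity
$a_s-a_t=(a_s-a_1)-(a_t-a_1)$ is a short relation in $\B$. Hence
$\beta_{st}=\beta_{s1}-\beta_{t1}$. We next show that
\begin{equation}
\label{eq:V}
V(\A)=\bigl\{(y,\,z+\beta_{11}(y),\dots,z+\beta_{d1}(y))\bigm|
y\in V(\B),\ z\in\C\bigr\}.
\end{equation}
The inclusion $\subset$ follows from \eqref{eq:diff}. Conversely, a point
of the right side satisfies the short relations of $\B$, as well as
$y_{a_s}-y_{a_t}=\beta_{st}(y)$. By (I), any other short relation involves
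two forms $a_s$, $a_t$, and all its forms lie in their span. The only form
of $\B$ in that span is $f=f_{st}$. Every other form in it, apart from
$a_s$, is some $a_u=a_s+c_{us}f$, and our point satisfies the matching
equation $y_{a_u}=y_{a_s}+c_{us}y_f$. As $a_s$ and $f$ are independent,
these equations imply the given relation. This proves \eqref{eq:V}.

Thus $\dim V(\A)=\dim V(\B)+1$, and
\[
X(\wA)=\{(y,z)\in X(\wB)\times\C\mid z\ne-\beta_{s1}(y)
\text{ for } 1\le s\le d\}.
\]
The $d$ deleted points are distinct, because $\beta_{st}$ has no zero on
$X(\wB)$ for $s\neq t$. So $X(\wA)\to X(\wB)$ is a locally trivial bundle
with fiber $\C\setminus\{d\text{ points}\}$; it is a pull-back of the
Fadell--Neuwirth bundle \cite{FN}. Asphericity follows by induction from
the homotopy exact sequence. The classes of $1$ and of the forms
$d\log y_{a_s}$ restrict to a basis for the complex cohomology of each
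fiber. By the Leray--Hirsch theorem, the Poincar\'e polynomial is
multiplied by $1+dT$.
\end{proof}

\subsection{The common skeleton}
Write $V=V(\A)$, and suppose that $U\ne V$. The coordinates span $V^*$, so
some set of them is linearly independent on $V$ and dependent on $U$. Choose
such a set of least size, say $\{y_{a_0},\dots,y_{a_{k+1}}\}$. Short
relations hold on $V$, so $k\ge2$. The proper subsets are independent on
$U$, so $k<\dim U$.

\begin{prop}
\label{prop:skeleton}
Let $\A$ be hypersolvable, with $U\ne V$, and let $k$ be as above.
\begin{enumerate}
\item \label{s1}
There are finite minimal models $X$ of $X(\A)$ and $Y$ of $X(\wA)$ with the
same $k$-skeleton $K$. The inclusion $X(\A)\hookrightarrow X(\wA)$ is
represented by a cellular map $j\colon X\to Y$ which is the identity on $K$.
\item \label{s2}
We have $b_{k+1}(X)<b_{k+1}(Y)$, and $p(X)=k$.
\end{enumerate}
\end{prop}

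\begin{proof}
\eqref{s1} Let $W\subset U$ be a $k$-dimensional affine subspace, generic
for $\A$. A flat $F$ of $\wA$ of codimension $r\le k+1$ is cut out by $r$
coordinates that are independent on $V$, hence on $U$. So $F\cap U$ is a
flat of $\A$ of codimension $r$. It follows that $W$ meets $F$
transversally if $r\le k$, and misses $F$ if $r=k+1$. Every remaining flat
lies in one of codimension $k+1$. Thus $W$ is generic for $\wA$ as well.

By Corollary~\ref{cor:minimal}, the complement $X(\A)\cap W=X(\wA)\cap W$
has a minimal model $K$ of dimension at most $k$. By the same corollary,
$K$ extends to finite minimal models $X\to X(\A)$ and $Y\to X(\wA)$, each with
$k$-skeleton $K$. Since $Y\to X(\wA)$ is a homotopy equivalence, the composite
$X\to X(\A)\hookrightarrow X(\wA)$ lifts, up to homotopy relative to $K$, to
a map $j\colon X\to Y$ extending the identity of $K$. We make $j$ cellular
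by a homotopy relative to $K$.

\eqref{s2} Consider the $(k+1)$-form
\begin{equation}
\label{eq:omega}
\omega=d\log(y_{a_1}/y_{a_0})\wedge\dots\wedge d\log(y_{a_{k+1}}/y_{a_0}).
\end{equation}
It is non-zero on $X(\wA)$, since the $y_{a_s}$ belong to a linear
coordinate system on $V$. It restricts to zero on $X(\A)$, since there the
ratios $y_{a_s}/y_{a_0}$ satisfy a non-trivial affine equation. By
Brieskorn's theorem, $H^{k+1}(Y)\to H^{k+1}(X)$ is therefore a surjection of
free abelian groups with non-zero kernel. So $b_{k+1}(X)<b_{k+1}(Y)$.

For $q\le k$, both $b_q(X)$ and $b_q(Y)$ count the $q$-cells of $K$.
Finally, $Y$ is a $K(\pi_1(X),1)$, by Proposition~\ref{prop:tower} and
because $k\ge2$. Hence $p(X)=k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose first that $U=V$. By Proposition~\ref{prop:tower}, $X(\A)=X(\wA)$
is aspherical, so $p=\infty$. Also $\rank\A=\dim V=\ell$, so $\A$ is
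supersolvable. All three conditions in Part~\eqref{m1} hold.

Suppose now that $U\ne V$. By Proposition~\ref{prop:skeleton}, $p=k$ is
finite and at least $2$, and Proposition~\ref{prop:pres} applies to
$j\colon X\to Y$. This gives Part~\eqref{m2}.

The homology groups of $X$ and $Y$ are free, and $j^*$ is onto, by
Brieskorn's theorem. So $j_*$ is a split injection. By
Proposition~\ref{prop:pres}, $\pi_p(X)_\pi$ is free abelian of rank
\[
c=b_{p+1}(Y)-b_{p+1}(X)>0 .
\]
The Poincar\'e polynomial of $Y$ is $\overline P_\A$, so $cT^{p+1}$ is the
lowest term of $\overline P_\A-P_\A$. Both polynomials can be read off the
intersection lattice. This gives Part~\eqref{m3}.

In particular, $X(\A)$ is not aspherical. Nor is $\A$ supersolvable, since
every chain as in \S\ref{subsec:hyper} has length
$\dim V>\dim U=\rank\A$. So all three conditions in Part~\eqref{m1} fail,
and the proof is complete. \qed

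\begin{remark}
\label{rem:quadratic}
The quadratic Orlik--Solomon algebra $\overline A$ is the exterior algebra
over $\Z$ on generators $e_a$, $a\in\A$, modulo the elements
$(e_b-e_a)(e_c-e_a)$ for dependent triples $\{a,b,c\}$. Such triples remain
dependent on $V$, so the corresponding $2$-forms vanish on $X(\wA)$, as
after \eqref{eq:omega}. Thus $\overline A$ maps onto $H^*(X(\wA);\Z)$. By
(II), a product of two generators from the block $\A_i\setminus\A_{i-1}$
can be rewritten using one generator from that block and one from an
earlier block. Hence $\overline A$ is spanned by monomials with at most one
factor from each block. By Proposition~\ref{prop:tower}, their number is
the rank of $H^*(X(\wA);\Z)$. So the surjection is an isomorphism, and
$\overline P_\A$ is the Poincar\'e polynomial of $\overline A$.
\end{remark}

\subsection{Comparison with earlier proofs}
\label{subsec:compare}
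Minimality of arrangement complements is due to Dimca and Papadima
\cite{DP} and to Randell \cite{Ra}. The relative form used in \cite{PS},
and the idea of comparing skeleta through generic sections, are in
\cite[\S5]{DP}. Short accounts of minimality are given by Cohen and Orlik
\cite{CO} and by Yoshinaga \cite{Yo}. They quote the Hamm--L\^e theorem to
attach the top cells, and then count these cells homologically, as we do at
the end of Corollary~\ref{cor:minimal}. Theorem~\ref{thm:convex} takes the
place of that quotation. There are also proofs by discrete Morse theory:
see \cite{SS, LP} for complexified real arrangements, and \cite{Ad} in
general.

Enlarging a region past one flat at a time is an idea of stratified Morse
theory \cite[Part III]{GM}. Allcock and Basak \cite{AB} use it to find
generators of fundamental groups, with a similar reduction to central
arrangements. Davis, Januszkiewicz and Leary \cite{DJL} use small convex
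sets as local models of the complement. What appears to be new here is the
inductive proof of Theorem~\ref{thm:convex}, in particular Step~1.

The supersolvable deformation is due to Jambu and Papadima
\cite{JP1, JP2}, and its tower of fibrations is that of Falk and Randell
\cite{FR1}. Proposition~\ref{prop:tower} obtains the tower directly from
the formalization, without separating the steps that raise the rank from
those that do not. The isomorphism of fundamental groups then follows from
the common skeleton. The link between three-term relations and asphericity
goes back to Falk and Randell \cite{FR2}, who showed that $U=V(\A)$ for
every aspherical arrangement. Finally, the form \eqref{eq:omega} locates
$p$ without the theorem, quoted in \cite{PS}, that supersolvable
Orlik--Solomon algebras are quadratic \cite{SY}.

\begin{thebibliography}{99}

\bibitem{Ad} K.~Adiprasito, \emph{Combinatorial stratifications and
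minimality of $2$-arrangements}, J. Topol. \textbf{7} (2014), 1200--1220.

\bibitem{AB} D.~Allcock, T.~Basak, \emph{Geometric generators for
braid-like groups}, arXiv:1403.2401.

\bibitem{Br} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire
Bourbaki 1971/72, Lecture Notes in Math. \textbf{317}, Springer, 1973,
21--44.

\bibitem{CO} D.~Cohen, P.~Orlik, \emph{Stratified Morse theory in
arrangements}, arXiv:math/0603471.

\bibitem{DJL} M.~Davis, T.~Januszkiewicz, I.~Leary, \emph{The
$\ell^2$-cohomology of hyperplane complements}, arXiv:math/0612404.

\bibitem{DP} A.~Dimca, S.~Papadima, \emph{Hypersurface complements, Milnor
fibers and higher homotopy groups of arrangements}, Ann. of Math.
\textbf{158} (2003), 473--507.

\bibitem{FN} E.~Fadell, L.~Neuwirth, \emph{Configuration spaces}, Math.
Scand. \textbf{10} (1962), 111--118.

\bibitem{Fa} M.~Falk, \emph{Line-closed matroids, quadratic algebras, and
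formal arrangements}, arXiv:math/0010167.

\bibitem{FR1} M.~Falk, R.~Randell, \emph{The lower central series of a
fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{FR2} M.~Falk, R.~Randell, \emph{On the homotopy theory of
arrangements}, Adv. Stud. Pure Math. \textbf{8} (1987), 101--124.

\bibitem{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem{Hm} H.~Hamm, \emph{Lefschetz theorems for singular varieties},
Proc. Sympos. Pure Math. \textbf{40}, Part 1 (1983), 547--557.

\bibitem{HL} H.~Hamm, L\^e D.~T., \emph{Un th\'eor\`eme de Zariski du type
de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 317--355.

\bibitem{Ha} A.~Hattori, \emph{Topology of $\C^n$ minus a finite number of
affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo
\textbf{22} (1975), 205--219.

\bibitem{JP1} M.~Jambu, S.~Papadima, \emph{A generalization of fiber-type
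arrangements and a new deformation method}, Topology \textbf{37} (1998),
1135--1164.

\bibitem{JP2} M.~Jambu, S.~Papadima, \emph{Deformations of hypersolvable
arrangements}, Topology Appl. \textbf{118} (2002), 103--111.

\bibitem{LP} D.~Lofano, G.~Paolini, \emph{Euclidean matchings and
minimality of hyperplane arrangements}, arXiv:1809.02476.

\bibitem{OT} P.~Orlik, H.~Terao, \emph{Arrangements of hyperplanes},
Springer, 1992.

\bibitem{PS} S.~Papadima, A.~Suciu, \emph{Higher homotopy groups of
complements of complex hyperplane arrangements}, Adv. Math. \textbf{165}
(2002), 71--100; corrected version, arXiv:math/0002251.

\bibitem{Ra} R.~Randell, \emph{Morse theory, Milnor fibers and minimality
of hyperplane arrangements}, Proc. Amer. Math. Soc. \textbf{130} (2002),
2737--2743.

\bibitem{SS} M.~Salvetti, S.~Settepanella, \emph{Combinatorial Morse theory
and minimality of hyperplane arrangements}, Geom. Topol. \textbf{11}
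(2007), 1733--1766.

\bibitem{SY} B.~Shelton, S.~Yuzvinsky, \emph{Koszul algebras from graphs
and hyperplane arrangements}, J. London Math. Soc. \textbf{56} (1997),
477--490.

\bibitem{Yo} M.~Yoshinaga, \emph{Hyperplane arrangements and Lefschetz's
hyperplane section theorem}, arXiv:math/0507311.

\bibitem{Yu} S.~Yuzvinsky, \emph{The first two obstructions to the freeness
of arrangements}, Trans. Amer. Math. Soc. \textbf{335} (1993), 231--244.

\end{thebibliography}

\end{document}
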